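\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Persistent invariant manifolds in Banach spaces are normally hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{abstract}
We extend Ma\~n\'e's theorem, that persistent invariant manifolds are normally hyperbolic, to noninvertible maps of infinite-dimensional Banach spaces. The result covers every $C^1$ map of such a Hilbert space whose derivative is compact along the manifold, as well as period maps of delay equations and damped wave equations. It is a converse to the persistence theorem of Bates, Lu and Zeng. The main step is a dimension-free estimate of the separation between normal and tangential rates in terms of the size of the perturbations that the manifold survives.
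\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

For diffeomorphisms of finite-dimensional manifolds, it has been known since the 1970s which compact invariant manifolds survive perturbation. Fenichel \cite{Fen} and Hirsch, Pugh and Shub \cite{HPS} proved that a normally hyperbolic manifold persists, as the maximal invariant set in a fixed neighborhood, under all $C^1$ small perturbations. Ma\~n\'e \cite{Man} proved the converse. Normal hyperbolicity is therefore exactly the right hypothesis in that setting; see \cite{BB, Eld} for later accounts.

The sufficiency half of this theory has been carried over to evolution equations. After the work of Henry \cite{Hen} on parabolic equations, Bates, Lu and Zeng \cite{BLZ98, BLZ08} proved the persistence of compact normally hyperbolic manifolds for noninvertible maps and semiflows on Banach spaces. Related results are due to Jones and Shkoller \cite{JS} and to Chen \cite{Che}. These theorems are a standard tool in the study of partial differential equations.

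\medskip

To our knowledge the necessity half has remained open in infinite dimensions, even for maps of a Hilbert space with compact derivative. A priori, a manifold might persist although infinitely many normal directions fail to split, or fail to be separated from the tangential ones. In this paper we show that this does not happen for the main classes of dissipative systems.

The maps in question are not invertible, their derivatives need not be injective, and the phase space may have no differentiable bump function. Finite-dimensional approximation does not by itself solve the problem either. Normal hyperbolicity is not a closed condition, and Ma\~n\'e's theorem gives no information on its constants, which could degenerate as the dimension grows. Our results are (1) an estimate of the domination constants which is valid in every Banach space and does not involve the dimension, and (2) the infinite-dimensional converse, which we deduce from (1) and Ma\~n\'e's theorem.

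To prove (1), we show that persistence confines chains of tangent vectors to a cone about the manifold. The chains are realized by perturbations along an orbit segment, in the manner of Franks \cite{Fra}. That a trapping property in the projective bundle yields exponential separation goes back to Selgrade \cite{Sel}; see also \cite{SZ}. Blumenthal and Latushkin \cite{BL} proved this for Banach bundles, and like them we follow vectors of the form $t+\alpha w$ with $t$ in the attracting subbundle. Their theorem concerns injective cocycles and gives no uniform constants, so we prove the version that we need directly.

\subsection{Statement of results}

\subsubsection*{Assumptions}
Let $X$ be a real Banach space with norm $|\cdot|$, let $U\subset X$ be bounded and open, and let $f:U\to X$ be a $C^1$ map with bounded derivative. Let $V\subset U$ be a compact connected $C^1$ submanifold, without boundary and of positive dimension, such that $f|_V$ is a diffeomorphism of $V$. We write $T_x=T_xV$, and $m(B|_E)=\inf\{|Bv|:v\in E,\ |v|=1\}$ for the minimum norm of an operator $B$ on a subspace $E$.

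For a $C^1$ map $g:U\to X$ put $\|g-f\|_1=\sup_U|g-f|+\sup_U\|Dg-Df\|$, and let
\[
\Inv(g)=\{z_0 : \text{there is } (z_j)_{j\in\Z}\subset U \text{ with } g(z_j)=z_{j+1} \text{ for all } j\}
\]
be its maximal invariant set. Note that $g(\Inv(g))=\Inv(g)$. The following is Ma\~n\'e's definition.

\begin{defn}\label{defn:persistent}
The manifold $V$ is \emph{persistent} if $\Inv(f)=V$ and, for every $\eta>0$, there is $\e>0$ with the following property. If $\|g-f\|_1<\e$, then $\Inv(g)$ is the image of a $C^1$ embedding $V\to X$ that is $\eta$-close to the inclusion in the $C^1$ norm.
\end{defn}

\begin{defn}\label{defn:NH}
Let $C\geq1$ and $\lambda\in(0,1)$. The manifold $V$ is \emph{dominated with constants $(C,\lambda)$} if there is a splitting $X=X^-_x\oplus T_x\oplus X^+_x$, $x\in V$, with norm-continuous projections, such that
\begin{itemize}
\item[(i)] $Df_x$ maps $X_x^-$ into $X^-_{fx}$ and maps $X^+_x$ isomorphically onto $X^+_{fx}$;
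\item[(ii)] $|w|\leq C\dist(w,T_x)$ for all $w\in X_x^-\cup X_x^+$;
\item[(iii)] $\|Df^n_x|_{X^-_x}\|\leq C\lambda^n\, m(Df_x^n|_{T_x})$ and $\|Df_x^n|_{T_x}\|\leq C\lambda^n\, m(Df^n_x|_{X^+_x})$ for all $n\geq0$.
\end{itemize}
It is \emph{normally hyperbolic} if, in addition, $\|Df_x^n|_{X_x^-}\|$ and $\|(Df_x^n|_{X_x^+})^{-1}\|$ tend to $0$ exponentially and uniformly in $x$.
\end{defn}

Condition (ii) holds for some $C$ by continuity. We include it to keep track of the constant.

We consider three classes of maps.
\begin{itemize}
\item[(H1)] $X$ is infinite-dimensional, has the bounded approximation property, and has a norm that is $C^1$ away from the origin. The operator $Df_x$ is compact for each $x\in V$.
\item[(H2)] $X$ is infinite-dimensional and has the approximation property. The sets $f(U)$ and $\{Df_zv: z\in U,\ |v|\leq 1\}$ are relatively compact.
\item[(H3)] $f$ is the period map, in the mild sense, of an equation $\dot u=\mathcal Au+\mathcal F(t,u)$ of period $\tau$. Here $e^{t\mathcal A}$ is an exponentially stable $C_0$ semigroup that commutes with finite-rank projections $P_k$, and $P_k\to I$ strongly. The map $\mathcal F$ is continuous, is $C^1$ in $u$, and satisfies $|\mathcal F(t,u)|\leq c(1+|u|)$. For each bounded $B\subset X$, the derivative $D_u\mathcal F$ is uniformly continuous on $\R\times B$, and the vectors $\mathcal F(t,u)$ and $D_u\mathcal F(t,u)v$ with $u\in B$, $|v|\leq1$ lie in a compact set.
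\end{itemize}

\subsubsection*{Main results}

\begin{thmA}\label{thm:A}
Assume one of {\rm(H1)}, {\rm(H2)}, {\rm(H3)}. If $V$ is persistent, then $V$ is normally hyperbolic, and $X^+$ is finite-dimensional.
\end{thmA}

The opposite implication, for a suitable neighborhood $U$, is the subject of \cite{BLZ98, BLZ08}. We do not use it.

\begin{ex}
Infinite-dimensional Hilbert spaces and $L^p$ spaces with $1<p<\infty$ satisfy the conditions on $X$ in (H1). So (H1) covers the time-$\tau$ maps of semilinear parabolic equations on bounded domains and of the two-dimensional Navier--Stokes equations on a torus or a bounded domain.

Consider next a delay equation $\dot x(t)=\mathcal F(x_t)$ on $X=C([-r,0],\R^n)$, where $\mathcal F$ is $C^1$ with bounded derivative. For $\tau\geq r$ its time-$\tau$ map satisfies (H2), by the Arzel\`a--Ascoli theorem.

Finally, the damped sine-Gordon equation $u_{tt}+\alpha u_t-\Delta u+\sin u=h(t,x)$ on a smooth bounded domain of dimension at most three satisfies (H3) on $X=H_0^1\times L^2$. Here $\alpha>0$, and $h$ is continuous and $\tau$-periodic in $t$ with values in $L^2$. In this example the derivative of the period map is not compact.
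\end{ex}

Our second result needs none of (H1)--(H3). Let $N_x=X/T_x$ carry the quotient norm, and let $q=q_x:X\to N_x$ be the quotient map. The derivative induces the \emph{normal cocycle} $A_x:N_x\to N_{fx}$. We call it \emph{hyperbolic} if there is a continuous invariant splitting $N=N^-\oplus N^+$ such that $A_x$ maps $N^+_x$ isomorphically onto $N^+_{fx}$, and $A^n|_{N^-}$ and $A^{-n}|_{N^+}$ decay exponentially and uniformly. This notion does not compare normal rates with tangential ones.

\begin{defn}\label{defn:epsPersistent}
Let $\e>0$. The manifold $V$ is \emph{$\e$-persistent} if there are $r>0$ and a $C^1$ retraction $\pi$ of a neighborhood of $V$ onto $V$ such that the following hold for the maps $g$ with $\|g-f\|_1<\e$.
\begin{itemize}
\item[(P1)] $\Inv(g)$ lies in the domain of $\pi$, and $\pi(\Inv(g))=V$.
\item[(P2)] If $x\in V$ and $z,z'\in\Inv(g)$ are within $r$ of $x$, then $\dist(z-z',T_x)\leq\frac12|z-z'|$.
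\item[(P3)] $\sup_{z\in\Inv(g)}\dist(z,V)\to0$ as $\sup_U|g-f|\to0$.
\end{itemize}
\end{defn}

\begin{thmA}\label{thm:B}
Let $X$ be any Banach space. Suppose that $V$ is $\e$-persistent, that its normal cocycle is hyperbolic, and that nonperiodic points are dense in $V$. Let $M\geq1$ bound $\|Df_x\|$ and $\|(Df_x|_{T_x})^{-1}\|$ on $V$. Then $V$ is normally hyperbolic, and it is dominated with constants $(C,\lambda)$, where $C$ depends only on $M$ and $\e$, and
\[
\lambda=\frac{1+\gamma}{1+\gamma+\gamma^2},\qquad \gamma=\min\Big\{\frac18,\ \frac{\e}{6M}\Big\}.
\]
\end{thmA}

The point is that $C$ and $\lambda$ do not depend on $X$, on $V$, or on the hyperbolicity constants of the normal cocycle.

\begin{rmk}
As in \cite{Man}, persistence refers to all $C^1$ perturbations of the map. For an evolution equation, Theorem \ref{thm:A} thus concerns perturbations of the time-$\tau$ map. We make no claim about narrower classes of perturbations, such as changes of a local nonlinearity. We also do not know whether Theorem \ref{thm:A} holds with no compactness assumption at all.
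\end{rmk}

\subsubsection*{Plan for the paper}
In \S\ref{sec:prelim} we collect elementary consequences of persistence and show that domination with fixed constants passes to limits. Theorem \ref{thm:B} is proved in \S\ref{sec:main}. In \S\ref{sec:galerkin} we approximate $f$ by maps to which Ma\~n\'e's theorem applies. The proof of Theorem \ref{thm:A} is completed in \S\ref{sec:complete}.

\section{Banach space preliminaries}\label{sec:prelim}

\subsection{Compact submanifolds}

We use the following consequences of compactness without comment. The intrinsic and ambient distances on $V$ are comparable. We have $\dist(x-x',T_y)=o(|x-x'|)$ as $x,x'\in V$ tend to $y$, uniformly in $y\in V$. If $\Psi$ is continuous near $V$, then $\Psi(z)-\Psi(x)\to0$ as $|z-x|\to0$, uniformly in $x\in V$.

\begin{lem}\label{lem:retraction}
There are a bounded linear map $Q$ from $X$ to a Euclidean space whose restriction to $V$ is a bi-Lipschitz embedding, and a $C^1$ retraction $\pi$ of a neighborhood of $V$ onto $V$.
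\end{lem}

\begin{proof}
The unit tangent vectors of $V$, together with the normalized chords $(x-x')/|x-x'|$, form a compact subset of the unit sphere. By the Hahn--Banach theorem there are finitely many functionals with no common zero on this set. They define $Q$. The compact $C^1$ submanifold $Q(V)$ of Euclidean space has a $C^1$ neighborhood retraction $\pi_0$ \cite{Hir}. Take $\pi=(Q|_V)^{-1}\circ\pi_0\circ Q$.
\end{proof}

\subsection{First consequences of persistence}

\subsubsection*{Setting for the rest of \S\ref{sec:prelim}}
We assume the hypotheses of Theorem \ref{thm:A} and write $V_g=\Inv(g)$. Put $S=0$ under (H1) or (H2), and $S=e^{\tau\mathcal A}$ under (H3). In each case
\begin{equation}\label{eq:quasicompact}
S \text{ has spectral radius less than } 1, \text{ and } Df_x-S \text{ is compact for } x\in V.
\end{equation}
Under (H3) this follows from the variation of constants formula.

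\begin{lem}\label{lem:basic}
There are $\e_0>0$ and $M\geq1$ such that the following hold for all maps $g,g',g_k$ at distance less than $2\e_0$ from $f$.
\begin{itemize}
\item[(a)] The map $\pi|_{V_g}$ is a diffeomorphism onto $V$. Its inverse $i_g$ tends to the inclusion in $C^1$ as $\|g-f\|_1\to0$.
\item[(b)] The map $g|_{V_g}$ is a diffeomorphism of $V_g$, and $\pi\circ g\circ i_g\to f|_V$ in $C^1$ as $\|g-f\|_1\to0$. On $V_g$ we have $\|Dg\|\leq M$ and $\|(Dg|_{TV_g})^{-1}\|\leq M$.
\item[(c)] For each $\eta>0$ there are $r,\e>0$ such that, if $g,g'$ are within $\e$ of $f$, then
\[
\dist(z-z',T_xV_g)\leq\eta|z-z'|\qquad\text{for } x\in V_g \text{ and } z,z'\in V_{g'} \text{ within } r \text{ of } x.
\]
\item[(d)] If $\sup_U|g_k-g|\to0$, then $\sup_{z\in V_{g_k}}\dist(z,V_g)\to0$.
\item[(e)] If $\|g-f\|_1<\e_0$, then $V_g$ is $\e_0$-persistent for $g$.
\end{itemize}
\end{lem}

\begin{proof}
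Let $i$ be the embedding in Definition \ref{defn:persistent}. Then $\pi\circ i$ is $C^1$ close to the identity, so it is a diffeomorphism, and $i_g=i\circ(\pi\circ i)^{-1}$. This gives (a), and (b) follows because $g(V_g)=V_g$.

For (c), write $z=i_{g'}(a)$ and $z'=i_{g'}(a')$. The map $i_{g'}-\id$ has small Lipschitz constant on $V$, so $z-z'$ differs from $a-a'$ by a small multiple of $|a-a'|$. The chord $a-a'$ is nearly tangent to $V$ at $\pi(x)$, and $T_{\pi(x)}$ is close to $T_xV_g$.

For (d), pass to an equivalent norm in which $\|S\|<1$, and let $\alpha$ be the Kuratowski measure of noncompactness. On a small ball about $x\in V$, the map $g$ is the sum of $S$, the compact operator $Df_x-S$, and a map with small Lipschitz constant. Finitely many such balls cover $V$. Hence, for $\e_0$ small, there are a closed neighborhood $W\subset U$ of $V$ and $\theta<1$ such that $W$ contains all the sets $V_{g_k}$ and $\alpha(g(B))\leq\theta\alpha(B)$ for $B\subset W$.

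Put $B_l=\bigcup_{k\geq l}V_{g_k}$. Since each $V_{g_k}$ is compact, $\alpha(B_l)$ does not depend on $l$. Since $g_k(V_{g_k})=V_{g_k}$, we have
\[
\alpha(B_l)\leq\theta\alpha(B_l)+2\sup_{k\geq l}\sup_U|g_k-g|.
\]
So $\alpha(B_1)=0$. By a diagonal argument, any sequence of complete orbits of the maps $g_k$ has a subsequence converging termwise to a complete orbit of $g$ in $W$. This proves (d).

Finally, reduce $\e_0$ so that (c) holds with $\eta=\frac12$ and $\e=2\e_0$. Then (e) follows from (a), (c) and (d), with the retraction $i_g\circ\pi$.
\end{proof}

\subsection{Limits of dominated splittings}

\begin{lem}\label{lem:limit}
Suppose that $\|g_k-f\|_1\to0$ and that each $V_{g_k}$ is dominated with the same constants $(C,\lambda)$ and with $\dim X^+<\infty$. Then $V$ is dominated with constants $(C,\lambda)$ and $\dim X^+<\infty$. Moreover, if $x_k\in V_{g_k}$ tends to $x$, then the projections at $x_k$ converge in norm to the projections at $x$.
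\end{lem}

\begin{proof}
We use the Green function of an exponential dichotomy, as in \cite[\S7.6]{Hen}. Suppose that $(B_j)_{j\in\Z}$ are operators of norm at most $M'\geq1$, and that $X=E_j^-\oplus E_j^+$ are invariant splittings with $B_jE_j^+=E_{j+1}^+$ and
\begin{equation}\label{eq:dichotomy}
\|B_j|_{E_j^-}\|\leq\tfrac12,\qquad m(B_j|_{E_j^+})\geq2 .
\end{equation}
If $v=v^-+v^+$, then $M'|v|\geq2|v^+|-\frac12(|v|+|v^+|)$. So the projections $\Pi_j$ onto $E_j^-$ along $E_j^+$ have norm at most $2M'$, as do $I-\Pi_j$. Set
\[
\Gamma(i,j)=\begin{cases}B_{i-1}\cdots B_j\Pi_j & i\geq j,\\ -(B_{j-1}\cdots B_i|_{E_i^+})^{-1}(I-\Pi_j)& i<j.\end{cases}
\]
Then $\|\Gamma(i,j)\|\leq 2M'2^{-|i-j|}$. For bounded $(p_j)$, the unique bounded solution of $u_{i+1}=B_iu_i+p_{i+1}$ is $u_i=\sum_j\Gamma(i,j)p_j$. If $(B_j')$ is a second such sequence, we apply this formula to $u_i=\Gamma'(i,0)v$ and obtain
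\begin{equation}\label{eq:green}
\Pi_0'-\Pi_0=\sum_{j\in\Z}\Gamma(0,j+1)(B_j'-B_j)\Gamma'(j,0).
\end{equation}

Now let $F$ be the derivative of an iterate of $g_k$ at a point of $V_{g_k}$, and let $T$ be the tangent space of $V_{g_k}$ there. Conditions (ii) and (iii) of Definition \ref{defn:NH} give
\[
m(F|_{T\oplus X^+})\geq C_0^{-1}m(F|_T),\qquad \|F|_{X^-\oplus T}\|\leq C_0\|F|_T\|,\qquad C_0=4C^2.
\]
Fix $L$ with $CC_0\lambda^L\leq\frac14$, and let $F_j$ be the derivative of $g_k^L$ at the point $g_k^{jL}(x_k)$ of the orbit in $V_{g_k}$. The operators $2C_0F_j/m(F_j|_T)$ satisfy \eqref{eq:dichotomy} for the splitting $X^-\oplus(T\oplus X^+)$. The operators $F_j/(2C_0\|F_j|_T\|)$ satisfy it for the splitting $(X^-\oplus T)\oplus X^+$. Both sequences are bounded by $M'=2C_0M^{2L}$. By Lemma \ref{lem:basic}, for each fixed $j$ they converge as $k\to\infty$, to limits that depend only on $x$ and $j$.

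By \eqref{eq:green} and dominated convergence, the projections at $x_k$ form Cauchy sequences, and their limits depend only on $x$. As this holds for every sequence $x_k\to x$, the limits are continuous in $x$. The central projection has range $T_x$, since $T_{x_k}V_{g_k}\to T_x$. Invariance and the inequalities (ii), (iii) pass to the limit. Finally, $\dim X^+$ is finite and constant, and $Df_x$ is injective on $X_x^+$ by (iii). So $Df_x$ maps $X_x^+$ onto $X^+_{fx}$.
\end{proof}

\section{Persistence and exponential separation}\label{sec:main}

In this section we prove Theorem \ref{thm:B}, whose hypotheses are assumed throughout. The proof has three parts.
\begin{enumerate}
\item In \S\ref{subsec:chains} we show that certain chains of vectors cannot leave a cone about $TV$.
\item In \S\ref{subsec:separation} we deduce that $TV$ is exponentially separated from $N^-$ and $N^+$.
\item In \S\ref{subsec:lift} we lift $N^\pm$ to invariant subbundles of $V\times X$.
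\end{enumerate}

Put $Z_x^\pm=q_x^{-1}(N_x^\pm)$. These are invariant families of closed subspaces containing $T_x$, and $Df_x:Z^+_x\to Z^+_{fx}$ is an isomorphism. Given $x\in V$, we write $x_j=(f|_V)^j(x)$ and $F_j=Df_{x_j}$ for $j\in\Z$, and $F^n=Df^n_x$.

\subsection{Chains stay in a cone}\label{subsec:chains}

\begin{defn}
A \emph{$\sigma$-chain in $Z^\pm$} over $x$ is a sequence $v_0,\dots,v_n$ with $v_j\in Z^\pm_{x_j}$ and
\[
v_{j+1}=F_j(v_j+e_j),\qquad e_j\in Z^\pm_{x_j},\quad |e_j|\leq\sigma|v_j|\qquad(0\leq j<n).
\]
\end{defn}

\begin{prop}\label{prop:chains}
Let $x\in V$ be nonperiodic.
\begin{itemize}
\item[(a)] A $2\gamma$-chain in $Z^-$ over $x$ with $v_0\in T_{x_0}$ satisfies $|qv_n|\leq\frac12|v_n|$.
\item[(b)] A $2\gamma$-chain in $Z^+$ over $x$ with $v_n\in T_{x_n}$ satisfies $|qv_0|\leq\frac12|v_0|$.
\end{itemize}
\end{prop}

\begin{proof}
If some $v_j$ vanishes, then $v_n=0$ in (a) and $v_0=0$ in (b). So assume that none does. We will realize the chain, at a small scale $\delta$, as the difference of two orbits in the maximal invariant set of a perturbation. The hyperbolicity of the normal cocycle is used only to control errors that disappear as $\delta\to0$. This is why its constants do not affect the conclusion.

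\medskip
\noindent{\bf Step 1: the perturbation.}
Let $Q$ be as in Lemma \ref{lem:retraction}. Choose $\ell_j\in X^*$ with $\ell_j(v_j)=1$ and $\|\ell_j\|=1/|v_j|$. Let $\varphi\in C^1(\R)$ satisfy $\varphi(s)=s$ on $[-1,1]$, $|\varphi'|\leq1$ and $|\varphi|\leq2$. Let $\chi$ be a compactly supported $C^1$ function on the target of $Q$, with values in $[0,1]$, such that $\chi(Qv_j)=1$ and $2\|D\chi\|\,\|Q\|\,|v_j|\leq1$ for all $j$. Put
\[
\kappa_j(a)=\varphi(\ell_j(a))\,\chi(Qa)\,e_j .
\]
Then $\kappa_j(0)=0$, $\kappa_j(v_j)=e_j$ and $\|D\kappa_j\|\leq4\gamma\leq\frac12$. Define
\[
g=f+k,\qquad k(z)=\delta\sum_{j=0}^{n-1}F_j\,\kappa_j\Big(\frac{z-x_j}{\delta}\Big).
\]
The $j$-th term is supported in a slab $\{|Q(z-x_j)|\leq c\delta\}$. The points $Qx_j$, $j\in\Z$, are distinct, so the $n$ slabs are disjoint for small $\delta$. Hence $\|Dk\|\leq4\gamma M\leq\frac23\e$ and $\sup|k|=O(\delta)$, and $\|g-f\|_1<\e$ for small $\delta$. For bounded $a$ and $0\leq j<n$,
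\begin{equation}\label{eq:localModel}
g(x_j+\delta a)=x_{j+1}+\delta F_j\big(a+\kappa_j(a)\big)+o(\delta).
\end{equation}
Here and below, $O$ and $o$ refer to $\delta\to0$ with $f$ and the chain fixed. They are uniform over $\Inv(g)$.

\medskip
\noindent{\bf Step 2: the position of $\Inv(g)$.}
Choose adapted norms on $N^\pm$. For $b\in V$ and $w\in X$, let $|w|_b^\pm$ be the adapted norm of the $N^\pm$ component of $q_bw$. These seminorms are continuous in $b$, uniformly for $|w|\leq1$. Their sum is comparable to $\dist(w,T_b)$, and for some $\theta<1$,
\[
|Df_bw|^-_{fb}\leq\theta|w|^-_b,\qquad |w|_b^+\leq\theta|Df_bw|^+_{fb}.
\]

For $z\in\Inv(g)$ put
\[
b=\pi(z),\qquad w=z-b,\qquad d^\pm(z)=|w|^\pm_b.
\]
By (P3), $w=o(1)$. Since $\pi(b+w)=\pi(b)$, we have $D\pi_bw=o(|w|)$. The operator $I-D\pi_b$ vanishes on $T_b$, so $|w|$ is comparable to $d^-(z)+d^+(z)$.

Next, $g(z)=f(b)+Df_bw+k(z)+o(|w|)$. Thus $\pi(gz)-f(b)$ is a chord of $V$ of length $O(|w|+\delta)$, and it lies within $o(|w|+\delta)$ of $T_{fb}$. Therefore
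\begin{equation}\label{eq:recursion}
\begin{aligned}
d^-(gz)&\leq\theta\, d^-(z)+|k(z)|^-_{fb}+o(|w|+\delta),\\
d^+(z)&\leq\theta\, d^+(gz)+|k(z)|^+_{fb}+o(|w|+\delta).
\end{aligned}
\end{equation}
Take suprema over $\Inv(g)=g(\Inv(g))$ and add the two inequalities. We get $w=O(\delta)$, so the error terms in \eqref{eq:recursion} are $o(\delta)$. Since $Q|_V$ is bi-Lipschitz, we also see that a point of $\Inv(g)$ in the $j$-th slab is within $O(\delta)$ of $x_j$. At such a point $k(z)$ is a bounded multiple of $\delta F_je_j$, and $f(b)=x_{j+1}+O(\delta)$.

\medskip
\noindent{\bf Step 3: proof of (a).}
Here $F_je_j\in Z^-_{x_{j+1}}$, so $|k(z)|^+_{fb}=o(\delta)$ on $\Inv(g)$. By \eqref{eq:recursion}, $d^+=o(\delta)$ on $\Inv(g)$.

Let $t\in T_{x_0}$. By (P1) there is $z\in\Inv(g)$ with $\pi(z)=\pi(x_0+\delta t)=x_0+\delta t+o(\delta)$. Fix $l\geq1$. As $\delta\to0$, the first $l$ points of a backward orbit of $z$ in $\Inv(g)$ tend to $x_{-1},\dots,x_{-l}$. They therefore lie outside all the slabs, and \eqref{eq:recursion} gives $d^-(z)\leq c\,\theta^l\delta+o(\delta)$, with $c$ independent of $l$. As $l$ is arbitrary, $d^-(z)=o(\delta)$. Hence $z=x_0+\delta t+o(\delta)$.

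Apply this with $t=0$ and with $t=v_0$, and iterate \eqref{eq:localModel}. We find points $x_n+o(\delta)$ and $x_n+\delta v_n+o(\delta)$ in $\Inv(g)$. Now (P2) gives $|qv_n|\leq\frac12|v_n|$.

\medskip
\noindent{\bf Step 4: proof of (b).}
This time $d^-=o(\delta)$ on $\Inv(g)$. Let $(a_j)$ be either the zero sequence or the sequence $(v_j)$. In both cases $a_{j+1}=F_j(a_j+\kappa_j(a_j))$. Choose $z_n\in\Inv(g)$ with $\pi(z_n)=\pi(x_n+\delta a_n)$. For any fixed $l$, the first $l$ points of its forward orbit lie outside the slabs when $\delta$ is small. As in Step 3, we conclude that $d^+(z_n)=o(\delta)$ and $z_n=x_n+\delta a_n+o(\delta)$.

Let $z_{n-1},\dots,z_0$ be successive preimages of $z_n$ in $\Inv(g)$, and suppose that $z_{j+1}=x_{j+1}+\delta a_{j+1}+o(\delta)$. Then $f(\pi z_j)=x_{j+1}+O(\delta)$, so $z_j=x_j+O(\delta)$. Since $d^-(z_j)=o(\delta)$, we can write $z_j=x_j+\delta a+o(\delta)$ with $a\in Z^+_{x_j}$ bounded. By \eqref{eq:localModel},
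\[
F_j\big(a+\kappa_j(a)\big)=F_j\big(a_j+\kappa_j(a_j)\big)+o(1).
\]
The map $\kappa_j$ is $\frac12$-Lipschitz with values in $Z^+_{x_j}$, and $F_j$ is an isomorphism on that space. Hence $a=a_j+o(1)$. By induction, $\Inv(g)$ contains points $x_0+o(\delta)$ and $x_0+\delta v_0+o(\delta)$, and (P2) gives (b).
\end{proof}

\subsection{From cones to exponential rates}\label{subsec:separation}

Put $K=1+1/\gamma$ and $\beta=\gamma/K$, so that $\lambda=(1+\beta)^{-1}$. Let $C_1=2K(1+\beta)/\gamma$.

\begin{prop}\label{prop:separation}
For all $x\in V$ and $n\geq0$,
\[
\|A^n|_{N_x^-}\|\leq C_1\lambda^n\,m(F^n|_{T_x}),\qquad \|A^{-n}|_{N^+_{x_n}}\|\,\|F^n|_{T_x}\|\leq C_1\lambda^n .
\]
\end{prop}

\begin{proof}
By continuity we may assume that $x$ is nonperiodic, and clearly we may take $n\geq1$. For the first inequality we use only that Proposition \ref{prop:chains}(a) holds for $\gamma$-chains over every point of the orbit of $x$.

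Let $y\in N_x^-$ with $A^ny\neq0$. Choose a lift $w_n\in Z^-_{x_n}$ of $A^ny$ with $|w_n|\leq\frac32|A^ny|$. Since $F^n$ maps $T_x$ onto $T_{x_n}$, there is a lift $w_0$ of $y$ with $F^nw_0=w_n$. Put $w_j=F^jw_0$. We claim that
\begin{equation}\label{eq:vertical}
|w_j|\leq K|qw_j|\qquad(0\leq j\leq n).
\end{equation}
This is clear for $j=n$. If it fails for some $j<n$, there is $t\in T_{x_j}$ with $|w_j-t|<|w_j|/K$. Then $|w_j-t|\leq\gamma|t|$, so $t,w_{j+1},\dots,w_n$ is a $\gamma$-chain that starts in $T_{x_j}$. But $|qw_n|\geq\frac23|w_n|$, which is a contradiction.

Now let $t\in T_x$ be a unit vector, put $\alpha=\gamma/|w_0|$, and define
\[
v_0=t,\qquad v_j=F^jt+\alpha(1+\beta)^{j-1}w_j\quad(1\leq j\leq n).
\]
This is a $\gamma$-chain, with $e_0=\alpha w_0$ and $e_j=\alpha\beta(1+\beta)^{j-1}w_j$ for $j\geq1$. Indeed, \eqref{eq:vertical} gives $|e_j|\leq\beta K|qv_j|\leq\gamma|v_j|$ for $j\geq 1$. With $\alpha_n=\alpha(1+\beta)^{n-1}$, Proposition \ref{prop:chains}(a) yields
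\[
\alpha_n|A^ny|=|qv_n|\leq\tfrac12|v_n|\leq\tfrac12|F^nt|+\tfrac34\alpha_n|A^ny|.
\]
Thus $\alpha_n|A^ny|\leq2|F^nt|$. Since $|w_0|\leq K|y|$, we obtain $|A^ny|\leq C_1\lambda^n|y|\,|F^nt|$. This is the first inequality.

The second inequality is the first one for the inverse cocycle on $Z^+$. So it suffices to check the cone property for $\gamma$-chains of that cocycle. Let
\[
a_0\in T_{x_n},\qquad a_{i+1}=F_{n-i-1}^{-1}(a_i+e'_i),\qquad |e'_i|\leq\gamma|a_i|,
\]
be such a chain. Set $v_0=a_n$, $v_j=a_{n-j}+e'_{n-j}$ for $1\leq j\leq n$, and $v_{n+1}=F_na_0$. This is a $2\gamma$-chain in $Z^+$, with $e_0=0$ and $e_j=-e'_{n-j}$, and it ends in $T_{x_{n+1}}$. Proposition \ref{prop:chains}(b) gives $|qa_n|\leq\frac12|a_n|$, as required.
\end{proof}

\subsection{Invariant complements}\label{subsec:lift}

Let $y\in N_x^-$. For $n\geq0$ choose a lift $w_n$ of $A^ny$ with $|w_n|\leq2|A^ny|$, and let $a_n$ be the lift of $y$ with $F^na_n=w_n$. By Proposition \ref{prop:separation},
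\[
|a_{n+1}-a_n|=\big|(F^{n+1}|_{T_x})^{-1}(w_{n+1}-F_nw_n)\big|\leq4M^2C_1\lambda^n|y|.
\]
So $a_n$ converges to a lift $R_xy$ of $y$, and
\[
|R_xy|\leq C_2|y|,\qquad C_2=2+\frac{4M^2C_1}{1-\lambda}.
\]
Any other lifts of size $O(|A^ny|)$ give the same limit. It follows that $Df_xR_x=R_{fx}A_x$. Taking for $w_n$ the lift in $\ker D\pi_{x_n}$, we also see that $R_x$ is linear and is a uniform limit of operators depending continuously on $x$.

For $y\in N_x^+$ choose lifts $w_n$ of $A^{-n}y$ with $|w_n|\leq2|A^{-n}y|$, and put $a_n=Df^n_{x_{-n}}w_n$. Then $a_{n+1}-a_n$ is the image under $Df^n_{x_{-n}}$ of the tangent vector $F_{-n-1}w_{n+1}-w_n$. The second inequality of Proposition \ref{prop:separation} again bounds it by $4M^2C_1\lambda^n|y|$. This defines $R_x$ on $N^+_x$, with the same properties.

The spaces $X_x^\pm=R_xN_x^\pm$ give a continuous invariant splitting $X=X_x^-\oplus T_x\oplus X_x^+$, and $|qw|\leq|w|\leq C_2|qw|$ on $X^\pm_x$. By Proposition \ref{prop:separation}, $V$ is dominated with constants $(C_1C_2,\lambda)$. It is normally hyperbolic because the normal cocycle is hyperbolic. This proves Theorem \ref{thm:B}. \qed

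\section{Finite-dimensional approximation}\label{sec:galerkin}

We return to the hypotheses of Theorem \ref{thm:A}, with $S$ as in \eqref{eq:quasicompact} and $\e_0,M$ as in Lemma \ref{lem:basic}. The goal of this section is the following.

\begin{prop}\label{prop:dense}
There are maps $g$ with $\|g-f\|_1$ arbitrarily small such that the normal cocycle of $V_g$ is hyperbolic, $N^+$ is finite-dimensional, and nonperiodic points are dense in $V_g$.
\end{prop}

\subsection{Galerkin maps}

\begin{defn}
A $C^1$ map $g:U\to X$ is a \emph{Galerkin map} if there are a finite-dimensional $S$-invariant subspace $E$, a $C^1$ diffeomorphism $G$ of $E$, and an open neighborhood $O\subset U$ of $V_g$, such that $(g-S)(O)\subset E$ and $g=G$ on $O\cap E$.
\end{defn}

For such a map, orbits in $O$ evolve modulo $E$ by $S$. Complete orbits are bounded and $\|S^n\|\to0$, so every complete orbit in $O$ lies in $E$. In particular $V_g\subset E$.

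We will use one more observation. If $g$ is close to $f$ and $V'\subset U$ is a closed $C^1$ submanifold of dimension $\dim V$ with $g(V')=V'$, then $V_g=V'$. Indeed, $V'$ is an open and closed subset of the connected manifold $V_g$.

\begin{lem}\label{lem:galerkin}
There are Galerkin maps $g$ with $\|g-f\|_1$ arbitrarily small.
\end{lem}

\begin{proof}
\noindent{\bf The case (H3).}
Let $g_k$ be the period map of $\dot u=\mathcal Au+P_k\mathcal F(t,u)$. By the compactness assumption, $P_k\mathcal F$ and its $u$-derivative converge to those of $\mathcal F$ uniformly on bounded sets. Gronwall's inequality gives $\|g_k-f\|_1\to0$. The map $g_k-S$ takes values in $E=P_kX$. On $E$, the map $g_k$ is the period map of a $C^1$ ordinary differential equation with linear growth, and so is a diffeomorphism.

\medskip
\noindent{\bf Reduction to finite rank under (H1) or (H2).}
We first find $g_0$, arbitrarily close to $f$, that maps a neighborhood of $V_{g_0}$ into a finite-dimensional subspace. Under (H2), take $g_0=Pf$, where $P$ has finite rank and is close to $I$ on the two relatively compact sets in the hypothesis.

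Under (H1), take uniformly bounded finite-rank operators $P$ that tend to $I$ uniformly on the following relatively compact sets: $V$, its unit tangent vectors, and $\{Df_xv:x\in V,\ |v|\leq1\}$. Let $\psi_0$ be a $C^1$ function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $r>0$ put $\chi(z)=\psi_0(|z-\pi z|/r)$, extended by zero. This is a $C^1$ function with $\|D\chi\|\leq c/r$.

When $P$ is close to $I$ in the above sense, $\pi\circ P|_V$ is a diffeomorphism of $V$. So we may define
\[
\Delta(\pi Px)=Pf(x)-Pf(Px)\quad(x\in V),\qquad g_0=f+\chi\cdot\big((P-I)f+\Delta\circ\pi\big).
\]
As $P\to I$ we have $\Delta\to0$ in $C^1$. Let $\omega(r)$ be the supremum of $\|Df_z-Df_x\|$ over $x\in V$ and $|z-x|\leq2r$. On the support of $\chi$,
\[
\|(P-I)Df\|\leq c\,\omega(r)+o(1),\qquad |(P-I)f|\leq c\,r\,\omega(r)+o(1)\qquad\text{as } P\to I,
\]
with $c$ independent of $r$. Choosing first $r$ and then $P$, we make $\|g_0-f\|_1$ as small as we like. Near $PV$ we have $\chi=1$. There $g_0$ takes values in $PX$, and $g_0(Px)=Pf(x)$ for $x\in V$. Hence $V_{g_0}=PV$, and $g_0$ is as required.

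\medskip
\noindent{\bf Restoring invertibility.}
Let $g_0$ map a neighborhood $O$ of $V_0=V_{g_0}$ into a finite-dimensional space $E_0$. We double the variables, as in the H\'enon map. Fix a bounded projection $P_0$ onto $E_0$. Fix also a compactly supported $C^1$ map $s:E_0\to E_0$ with $s\circ g_0=\id$ on $V_0$.

Let $E_1\subset\ker P_0$ be any subspace with $\dim E_1=\dim E_0$. Using Auerbach bases, we find an isomorphism $J:E_0\to E_1$ and an operator $L:X\to E_0$ with $LJ=\id$ and $L|_{E_0}=0$, whose norms are bounded independently of $E_1$. For $\kappa>0$ define
\[
a(z)=g_0(z)+\kappa Lz,\qquad g(z)=a(z)+\kappa J\big(P_0z-s(P_0a(z))\big).
\]
Then $\|g-g_0\|_1\leq c\kappa$, with $c$ independent of $E_1$. Fix $\kappa$ small. We have $g=g_0$ on $V_0$, so $V_g=V_0$. Also $g(O)\subset E:=E_0\oplus E_1$.

We now choose $E_1$. The operators $(Dg_0)_x$, $x\in V_0$, form a compact set of finite-rank operators. Take a sufficiently fine finite net in this set. Since $X$ is infinite-dimensional, we can choose $E_1$ in the common kernel of $P_0$ and the operators of the net. Then $\|(Dg_0)_xJ\|<\kappa/4$ for $x\in V_0$.

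In the coordinates $z=u+Jw$ on $E$, with $u,w\in E_0$, the map $g$ is given on $O\cap E$ by
\[
(u,w)\mapsto\big(a,\ \kappa(u-s(a))\big),\qquad a=g_0(u+Jw)+\kappa w .
\]
Define $G$ on all of $E$ by the same formula, with $a$ replaced by
\[
\tilde a(u,w)=\chi_0(u)\,g_0\big(u+J\psi(w)\big)+\kappa w .
\]
Here $0\leq\chi_0\leq1$ equals $1$ near $V_0$ and is supported in a small neighborhood of $V_0$. The map $\psi$ equals the identity near $0$, has small range, and satisfies $\|D\psi\|\leq2$. Then $\|\partial_w\tilde a-\kappa I\|\leq\frac23\kappa$ everywhere, so $(u,w)\mapsto(u,\tilde a)$ is a diffeomorphism. Hence $G$ is a diffeomorphism too. It agrees with $g$ near $V_0$ in $E$, so $g$ is a Galerkin map.
\end{proof}

\subsection{Applying Ma\~n\'e's theorem}

\begin{thm}[Ma\~n\'e \cite{Man}]\label{thm:mane}
Let $G$ be a $C^1$ diffeomorphism of a finite-dimensional manifold, and let $V'$ be a compact invariant $C^1$ submanifold without boundary. Suppose that $V'$ has a compact neighborhood $D$ with $\bigcap_{n\in\Z}G^n(D)=V'$. Suppose also that, for diffeomorphisms $G'$ tending to $G$ in the $C^1$ topology, $\bigcap_{n\in\Z}(G')^n(D)$ is a $C^1$ submanifold without boundary that tends to $V'$ in the $C^1$ topology. Then $V'$ is normally hyperbolic.
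\end{thm}

Only the restrictions of the diffeomorphisms to a neighborhood of $D$ matter here. We use the Whitney $C^1$ topology, in which $\Diff^1(E)$ is a Baire space \cite{Hir}.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Let $g$ be a Galerkin map close to $f$, with data $E,G,O$. Choose a compact neighborhood $D\subset O\cap E$ of $V_g$ in $E$. Let $\vartheta$ be a compactly supported $C^1$ function on $E$ equal to $1$ on $D$, and let $P_E$ be a bounded projection onto $E$. To $G'\in\Diff^1(E)$ associate the map
\[
g'=g+\big(\vartheta\cdot(G'-G)\big)\circ P_E .
\]
Then $g'=G'$ on $D$, $(g'-S)(O)\subset E$, and $\|g'-g\|_1\to0$ as $G'\to G$. By Lemma \ref{lem:basic}(d), for $G'$ in a small open neighborhood $\mathcal U$ of $G$, the set $V_{g'}$ lies in $O$. It therefore lies in $E$, and in fact in the interior of $D$. Consequently
\[
V_{g'}=\bigcap_{n\in\Z}(G')^n(D).
\]

Definition \ref{defn:persistent} gives $C^1$ continuity of the invariant manifold only at $f$, whereas Theorem \ref{thm:mane} requires it at $G'$. We obtain it by a category argument. By Lemma \ref{lem:basic}(a) and (d), the map $G'\mapsto i_{g'}$ is continuous from $\mathcal U$ to $C^0(V,E)$. Composing it with smoothing operators on $V$ shows that, as a map into $C^1(V,E)$, it is a pointwise limit of continuous maps. So it is continuous at the points of a residual subset of $\mathcal U$ \cite[\S48]{Mun}. By the Kupka--Smale theorem \cite{Rob}, the diffeomorphisms with only countably many periodic points also form a residual set.

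Choose $G'$ in both sets, and rename $g'$ as $g$. Nonperiodic points are dense in $V_g$, since $\dim V_g\geq1$. By Theorem \ref{thm:mane}, $V_g$ is normally hyperbolic within $E$, with a splitting $E=E_x^-\oplus T_xV_g\oplus E_x^+$.

It remains to treat the directions outside $E$. Let $\Lambda_x$ be $P_E$ followed by the projection of $E$ onto $E^+_x$, and put
\[
\Lambda_x^{(n)}=(Dg_x^n|_{E_x^+})^{-1}\Lambda_{g^nx}\,Dg^n_x .
\]
The operator $\Lambda_{gx}Dg_x-Dg_x\Lambda_x$ vanishes on $E$, and $Dg^n_x$ acts on $X/E$ as $S^n$. Hence $\|\Lambda_x^{(n+1)}-\Lambda_x^{(n)}\|\leq c\|S^n\|$. The limit is a continuous invariant family of projections onto $E^+_x$. Its kernel $Z_x^-$ meets $E$ in $E_x^-\oplus T_xV_g$.

On $Z^-/TV_g$ the cocycle is block triangular. Its diagonal blocks are the actions on $E^-$ and on $X/E$, and both are exponentially contracting. So it is exponentially contracting. Thus the normal cocycle is hyperbolic, with $N^-=Z^-/TV_g$ and $N^+\cong E^+$.
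\end{proof}

\section{Completing the proof of Theorem \ref{thm:A}}\label{sec:complete}

Take maps $g_k$ from Proposition \ref{prop:dense} with $\|g_k-f\|_1\to0$. By Lemma \ref{lem:basic}(b) and (e), Theorem \ref{thm:B} applies to each $g_k$, for $k$ large, with the same $M$ and $\e_0$. So the manifolds $V_{g_k}$ are normally hyperbolic, and they are dominated with common constants $(C,\lambda)$. By Lemma \ref{lem:limit}, $V$ is dominated, with a splitting
\[
X=X^-_x\oplus T_x\oplus X_x^+,\qquad \dim X^+<\infty,
\]
whose projections are the limits of those of $g_k$. It remains to show that $X^-$ is contracted and that $X^+$ is expanded. We will reduce this to a question about periodic orbits.

\subsection{Two lemmas on periodic orbits}

\begin{lem}\label{lem:neutral}
Let $x\in V$ have least period $p$, and put $F=Df^p_x$. Then neither $F|_{X_x^-}$ nor $F|_{X_x^+}$ has an eigenvalue of modulus one.
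\end{lem}

\begin{proof}
Suppose otherwise. Then there is an invariant subspace $E_0$ of dimension one or two, with $E_0\cap T_x=\{0\}$, on which $F$ is $\pm I$ or is conjugate to a rotation. Fix $v\in E_0\setminus\{0\}$ and a bounded projection $P_0$ onto $E_0$. Choose a bounded linear map $Q'$ into a Euclidean space that satisfies $|P_0z|\leq|Q'z|$ and is injective on the span of the orbit of $x$ and the spaces $Df_x^jE_0$, $0\leq j<p$.

Given $\eta>0$, choose an operator $R$ on $E_0$ with $\|R\|<\eta$ such that $F(I+R)$ has finite order on $E_0$. Put
\[
g_0(z)=f(z)+\chi\big(Q'(z-x)\big)\,Df_xRP_0(z-x).
\]
Here $\chi$ is a fixed bump function, equal to $1$ near $0$, whose support is so small that $g_0=f$ near the other points of the orbit. Then $\|g_0-f\|_1\leq c\eta$, with $c$ independent of $\eta$.

The orbit $(x_j,v_j)$ of $(x,v)$ under the derivative cocycle of $g_0$ is periodic, and
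\[
g_0(x_j+\delta v_j)=x_{j+1}+\delta v_{j+1}+o(\delta)\qquad\text{as }\delta\to0 .
\]
The images under $Q'$ of the finitely many distinct points among the $x_j$ and the $x_j+\delta v_j$ are at mutual distance at least $c'\delta$, for some $c'>0$. We can therefore remove the errors $o(\delta)$ by adding bump functions of $Q'z$, of width comparable to $\delta$ and of $C^1$ norm $o(1)$.

This produces $g$ with $\|g-f\|_1\leq2c\eta$ for which both $x$ and $x+\delta v$ are periodic, with orbits in $U$. Both points lie in $V_g$. Since $\eta$ and $\delta$ can be taken arbitrarily small, Lemma \ref{lem:basic}(c) forces $v\in T_x$. This is a contradiction.
\end{proof}

The next lemma is well known. We include the short proof because our maps are only $C^1$.

\begin{lem}\label{lem:sink}
Let $h$ be a $C^1$ diffeomorphism of $V$ with an ergodic measure $\mu$. If $\int\log\|Dh^L\|\,d\mu<0$ for some $L\geq1$, then $\mu$ is carried by a periodic orbit.
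\end{lem}

\begin{proof}
Use the intrinsic distance $d$ on $V$, and put $H=h^L$. For small $r$, the function $a(x)=\log\sup_{d(y,x)\leq r}\|DH_y\|$ has negative integral. By the Birkhoff and Poincar\'e theorems, there is a set of positive measure of $H$-recurrent points $x$ with $\sum_{i<n}a(H^ix)\to-\infty$.

On a small closed ball about such a point, the Lipschitz constant of $H^n$ tends to zero. So for a late return time $n$, the map $H^n$ contracts this ball into itself. Then $x$ is asymptotic to a periodic orbit, and being recurrent it is periodic. The conclusion follows from ergodicity.
\end{proof}

\subsection{Contraction and expansion}

We use the semi-uniform subadditive ergodic theorem; see \cite[Appendix A]{Mor}. It states that if $\phi_n:V\to[-\infty,\infty)$ is a subadditive sequence of continuous functions over $f|_V$, then some ergodic measure $\mu$ satisfies
\[
\inf_n\frac1n\int\phi_n\,d\mu=\inf_n\frac1n\max_V\phi_n .
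\]

\medskip
\noindent{\bf The bundle $X^-$ is contracted.}
Suppose not, and put $\phi_n(x)=\log\|Df_x^n|_{X_x^-}\|$. Then $\max\phi_n\geq0$ for all $n$, so some ergodic $\mu$ has $\int\phi_n\,d\mu\geq0$ for all $n$. By domination,
\[
\int\log\|(Df_x^L|_{T_x})^{-1}\|\,d\mu(x)\leq\log(C\lambda^L)<0
\]
for large $L$. By Lemma \ref{lem:sink}, applied to $(f|_V)^{-1}$, the measure $\mu$ is carried by the orbit of a point $x$ of least period $p$.

Put $F=Df_x^p$. The spectral radius of $F|_{X_x^-}$ is at least $1$. By \eqref{eq:quasicompact}, $F-S^p$ is compact. So the spectrum of $F$ in $\{|\zeta|\geq1\}$ consists of isolated eigenvalues of finite multiplicity. Hence $F|_{X_x^-}$ has an isolated eigenvalue $\nu$ with $|\nu|\geq1$, and $|\nu|>1$ by Lemma \ref{lem:neutral}.

By domination, all eigenvalues of $F|_{T_x}$ have modulus greater than $1$. So $x$ is a hyperbolic periodic point of $f|_V$. By Lemma \ref{lem:basic}(b) it continues to $p$-periodic points $x_k\in V_{g_k}$ with $x_k\to x$. Let $\Pi^-$ and $\Pi_k^-$ be the projections onto $X^-$ at $x$ and at $x_k$. By Lemma \ref{lem:limit},
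\[
(Dg_k^p)_{x_k}\Pi_k^-\to F\,\Pi^-\qquad\text{in norm}.
\]
An isolated point of the spectrum is stable under small perturbations \cite[Chapter IV]{Kat}. So for large $k$ the operator on the left has spectrum near $\nu$. But its spectral radius is less than $1$, because $V_{g_k}$ is normally hyperbolic. This is a contradiction.

\medskip
\noindent{\bf The bundle $X^+$ is expanded.}
Suppose not, and put $\phi_n(x)=\log\|(Df_x^n|_{X_x^+})^{-1}\|$. As before, some ergodic $\mu$ has $\int\phi_n\,d\mu\geq0$ for all $n$. Domination now gives $\int\log\|Df_x^L|_{T_x}\|\,d\mu<0$ for large $L$. So $\mu$ is carried by the orbit of a point $x$ of least period $p$, which is a hyperbolic sink of $f|_V$.

The operator $Df^p_x$ has an eigenvalue of modulus at most $1$ on the finite-dimensional space $X^+_x$. By Lemma \ref{lem:neutral} this modulus is less than $1$. Continue $x$ to periodic points $x_k\in V_{g_k}$. Since the projections onto $X^+$ converge, $(Dg_k^p)_{x_k}$ has an eigenvalue of modulus less than $1$ on $X^+_{x_k}$ for large $k$. This again contradicts the normal hyperbolicity of $V_{g_k}$.

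Hence $V$ is normally hyperbolic, and Theorem \ref{thm:A} is proved. \qed

\end{document}
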